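\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\ND}[1]{\mathcal{N}^{\Sigma}_{\sigma^{(#1)}}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title{\bf Lipschitz stability for anisotropic conductivities, at the boundary and in the interior}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract:}
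We study the recovery of an anisotropic conductivity in dimension $n\ge3$ from a local Neumann-to-Dirichlet map. If the conductivity is constant on a Lipschitz portion of the boundary, we show that this constant matrix is determined with Lipschitz stability as soon as the portion is not flat. The dependence on the deviation from flatness is optimal. We then prove Lipschitz stability for piecewise constant anisotropic conductivities on a known partition with non-flat Lipschitz interfaces. On an arbitrary Lipschitz partition, stability holds on the compact subsets of an explicit open and dense set of conductivities.

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge3$, be a bounded domain. A boundary current $\psi$ of zero mean generates a potential $u$ which solves
\[
\dv(\sigma\nabla u)=0\quad\text{in }\Omega,\qquad \sigma\nabla u\cdot\nu=\psi\quad\text{on }\partial\Omega .
\]
The conductivity $\sigma$ is a measurable symmetric matrix such that, for some $\lambda\ge1$,
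\begin{equation}\label{ell}
\lambda^{-1}|\xi|^2\le\sigma(x)\xi\cdot\xi\le\lambda|\xi|^2\qquad\text{for a.e. }x\in\Omega\text{ and all }\xi\in\R^n .
\end{equation}
Calder\'on's problem \cite{C} asks to recover $\sigma$ from the Neumann-to-Dirichlet (N-D) map $\psi\mapsto u|_{\partial\Omega}$. We use its local version $\mathcal N^\Sigma_\sigma$, in which currents and voltages are confined to an open set $\Sigma\subset\partial\Omega$. By an observation of Tartar \cite{KV}, the data do not change if $\sigma$ is replaced by
\[
\Phi_*\sigma=\frac{D\Phi\,\sigma\,D\Phi^T}{\det D\Phi}\circ\Phi^{-1},
\]
where $\Phi$ is a change of variables fixing $\partial\Omega$. Thus one either recovers the metric
\begin{equation}\label{metric}
g=(\det\sigma)^{\frac1{n-2}}\sigma^{-1}
\end{equation}
up to such maps, as in \cite{LeU,LaU}, or restricts the structure of $\sigma$.

Alessandrini, de Hoop and Gaburro \cite{AdHG} proved uniqueness for conductivities which are constant on each cell of a known partition, provided that $\Sigma$ and the interfaces contain non-flat $C^{1,\alpha}$ portions. For scalar conductivities Lipschitz stability is due to Alessandrini and Vessella \cite{AV}, and it extends to scalar multiples of a known matrix \cite{GS}. Whether it holds in the setting of \cite{AdHG} was raised as an open problem by Alessandrini, Gaburro and Sincich \cite{AGS}. They proved a H\"older estimate, with exponent $1/(n-1)$, for the value of $\sigma$ near a $C^{2,\alpha}$ portion of $\Sigma$ with three distinct normals.

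More recently C\^arstea \cite{Ca1} combined \cite{AdHG} with the \L ojasiewicz inequality and obtained H\"older stability in the interior, with an unspecified exponent. He also proved uniqueness and H\"older stability for piecewise polynomial conductivities when each cell can be reached through sufficiently many flat faces, three in the piecewise constant case \cite{Ca2}. For partitions with exposed corners, de Hoop, Furuya, Lin, Nakamura and Vashisth \cite{dH} obtained local uniqueness and Lipschitz stability in an almost sure sense.

In this paper we prove three Lipschitz estimates. Theorem \ref{T1} raises the exponent of \cite{AGS} to $1$. It requires only a Lipschitz boundary and two distinct normals, and its constant has the optimal dependence on the angle between them. It covers every non-flat Lipschitz graph, while on a flat one uniqueness fails. Theorem \ref{T2} answers the question of \cite{AGS} in the affirmative, with Lipschitz interfaces and a constant depending on the a-priori data only. Theorem \ref{T3} allows flat interfaces, if the tangential part of $g$ jumps across them, and it uses finitely many measurements. Some condition of this kind is needed, as Example \ref{ex2} shows. Our constants come from compactness arguments, and we do not compute them.

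Let us describe the method. We blow up Alessandrini's identity at boundary points and obtain a scale invariant inequality on Lipschitz epigraphs. On a half-space it controls the tangential part of $g$, by means of oscillating solutions as in \cite{Br,KY}. Two tangent planes leave one parameter free, namely the angle between them in the metric $g$. The main new step is to recover this parameter from a blow-up whose mean slope lies halfway between the two planes. When the angle stays away from zero this leads to a null quadrature domain in the sense of Sakai \cite{S}. When it tends to zero, it leads to an ordinary differential equation for the rescaled graph.

In the interior we follow the principle, formulated by Bourgeois \cite{Bo}, that in finite dimensions injectivity of a map and of its derivative gives Lipschitz stability; see also \cite{H} for finitely many measurements. We prove both injectivities together, cell by cell as in \cite{AV,AdHG}. The treatment of flat interfaces borrows from the continuation of Green's functions in \cite{LaU} and from the singular solutions of \cite{I}.

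Section \ref{S2} contains the definitions and the main results. In Section \ref{S3} we construct the test currents and derive the inequality on epigraphs. Section \ref{S4} deals with the tangential part of $g$, and Section \ref{S5} with the full metric. The interior estimates are proved in Section \ref{S6}, and the examples are given in Section \ref{S7}.

\section{Main Results}\label{S2}

\subsection{Notation and assumptions}

We write $x=(x',x_n)$ and identify $x'\in\R^{n-1}$ with $(x',0)$. We denote by $B'_\rho$ the ball of $\R^{n-1}$ with radius $\rho$ and centre $0$. The dot product is bilinear, also on $\C^n$. For a matrix $A$, $|A|$ is its operator norm and $L_A=\dv(A\nabla\cdot)$.

\begin{definition}
A \emph{portion} of the boundary of a domain $D$ is a set $\Gamma=\partial D\cap Q$ where, after a rigid motion, $Q=B'_\rho\times(-b,b)$ and
\[
D\cap Q=Q^+:=\{x\in Q: x_n>\varphi(x')\}.
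\]
Here $\varphi$ is Lipschitz, $\varphi(0)=0$ and $\sup|\varphi|<b$. We set $Q^-=\{x\in Q:x_n<\varphi(x')\}$. The portion has constants $\rho,L$ if $|\nabla\varphi|\le L$ and $b=2L\rho$. The domain $D$ is Lipschitz (with constants $r_0,L$) if every point of $\partial D$ is the centre of a portion (with constants $r_0,L$).
\end{definition}

Throughout, $\Omega$ is a bounded Lipschitz domain and $\Sigma\subset\partial\Omega$ is open and non-empty.

\subsubsection{The Neumann-to-Dirichlet map}

We endow $H^1(\Omega)/\R$ with the norm $\|\nabla u\|_{L^2(\Omega)}$, and call the elements of its dual \emph{sources}. A function of zero mean is a source. A field $F\in L^2(\Omega;\R^n)$ defines the source $\eta\mapsto\int_\Omega F\cdot\nabla\eta$, whose norm is at most $\|F\|_{L^2}$. The potential $u^f_\sigma$ of a source $f$ is defined by
\[
\int_\Omega\sigma\nabla u^f_\sigma\cdot\nabla\eta=\langle f,\eta\rangle\qquad\text{for all }\eta\in H^1(\Omega).
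\]
For an open set $\U\subset\Omega$, let $\F(\U)$ be the space of sources which annihilate all the functions vanishing on $\Sigma\cup\U$. By the Hahn--Banach theorem,
\begin{equation}\label{HB}
\langle f,w\rangle=0\ \text{ for all }f\in\F(\U)\quad\Longleftrightarrow\quad w\text{ is constant on }\Sigma\cup\U .
\end{equation}
The currents on $\Sigma$ form the space ${}_0H^{-1/2}(\Sigma):=\F(\emptyset)$. They are among those admitted in \cite{AGS}, and carry the same norm. The local N-D map is given by $\langle\psi',\mathcal N^\Sigma_\sigma\psi\rangle=\langle\psi',u^\psi_\sigma\rangle$, and $\|\cdot\|_*$ denotes the operator norm from ${}_0H^{-1/2}(\Sigma)$ to its dual. Given two conductivities we write $u_i^f=u^f_{\sigma^{(i)}}$. Alessandrini's identity reads
\begin{equation}\label{Al}
\langle f',u_2^f-u_1^f\rangle=\int_\Omega(\sigma^{(1)}-\sigma^{(2)})\nabla u_1^f\cdot\nabla u_2^{f'} .
\end{equation}

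\subsubsection{Non-flatness}

\begin{definition}
A portion $\Gamma$ is \emph{flat} if $\varphi$ is affine. It is \emph{non-flat with constant} $C_0>0$ if it has tangent planes at two points $P_0,P_1$ whose outer unit normals satisfy
\[
\nu(P_0)\cdot\nu(P_1)\le1-C_0 .
\]
\end{definition}

By Rademacher's theorem, a portion which is not flat is non-flat with some constant $C_0$.

\subsubsection{Partitions}

A \emph{partition} of $\Omega$ consists of disjoint Lipschitz domains $D_1,\dots,D_N$, the cells, with $\overline\Omega=\bigcup_j\overline{D_j}$. We set $\U_j=D_1\cup\dots\cup D_j$ and $\U_0=\emptyset$. A conductivity is \emph{piecewise constant} if it is constant on each cell. In that case $g_j$ denotes the value of \eqref{metric} on $D_j$.

\begin{definition}
A portion $\Gamma_j=\partial D_j\cap Q_j$ is \emph{exposed} if $Q_j\cap\partial\Omega\subset\Sigma$ and $Q_j^-\cap\Omega\subset\overline{\U_{j-1}}$.
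\end{definition}

\begin{definition}
The cell $D_j$ is \emph{visible} for a piecewise constant conductivity if, for each $k\ne j$ and $\mathcal H^{n-1}$-a.e.\ $P\in\partial D_j\cap\partial D_k$, the restrictions of $g_j$ and $g_k$ to the tangent plane at $P$ are different.
\end{definition}

\subsection{Local stability at the boundary}

\begin{theorem}\label{T1}
Let $\Gamma\subset\Sigma$ be a portion of $\partial\Omega$ with $|\nabla\varphi|\le L$, non-flat with constant $C_0$. For $i=1,2$, let $\sigma^{(i)}$ satisfy \eqref{ell}, and assume that there is a matrix $A_i$ such that $\sigma^{(i)}(x)\to A_i$ as $x\to P$, for every $P\in\Gamma$. Then
\begin{equation}\label{main}
|A_1-A_2|\le\frac{C}{C_0}\,\big\|\ND1-\ND2\big\|_* ,
\end{equation}
where $C$ depends on $n$, $\lambda$ and $L$ only.
\end{theorem}

The theorem applies in particular to conductivities which are constant near $\Gamma$. By \eqref{Al} the N-D map is Lipschitz in $\sigma$, so the exponent $1$ cannot be improved. The factor $C_0^{-1}$ is optimal by Example \ref{ex1}.

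\subsection{Stability in the interior}

The \emph{a-priori data} are $n,N,\lambda,r_0,L,d,\rho,c_0$. They enter through \eqref{ell} and the following assumptions.
\begin{enumerate}
\item[(A1)] $\Omega$ and the cells are Lipschitz with constants $r_0,L$, and $\operatorname{diam}\Omega\le d$.
\item[(A2)] Each $\partial D_j$ has a portion $\Gamma_j$ with constants $\rho,L$ whose function $\varphi_j$ satisfies $\sup_{B'_\rho}|\varphi_j-\ell|\ge c_0\rho$ for all affine $\ell$.
\item[(A3)] $\Gamma_1\subset\Sigma$, $Q_1^-\cap\Omega=\emptyset$, and $Q_j^-\subset\overline{\U_{j-1}}$ for $j\ge2$.
\end{enumerate}
After renumbering, every partition considered in \cite{AdHG} satisfies (A1)--(A3) for suitable values of the constants.

\begin{theorem}\label{T2}
Assume (A1)--(A3). Any two piecewise constant conductivities satisfying \eqref{ell} obey
\[
\|\sigma^{(1)}-\sigma^{(2)}\|_{L^\infty(\Omega)}\le C\,\big\|\ND1-\ND2\big\|_* ,
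\]
where $C$ depends on the a-priori data only.
\end{theorem}

For a fixed partition we can say more.

\begin{theorem}\label{T3}
Let $\mathcal K$ be a compact set of positive definite piecewise constant conductivities. Assume that each $\partial D_j$ has an exposed portion $\Gamma_j$ and that, for each $j$, either $\Gamma_j$ is not flat, or $D_j$ is visible for every $\sigma\in\mathcal K$. Let $\psi_1,\psi_2,\dots$ span a dense subspace of ${}_0H^{-1/2}(\Sigma)$. Then there are $m\in\mathbb N$ and $C>0$ such that, for all $\sigma^{(1)},\sigma^{(2)}\in\mathcal K$,
\begin{equation}\label{fin}
\|\sigma^{(1)}-\sigma^{(2)}\|_{L^\infty(\Omega)}\le C\max_{k,l\le m}\big|\langle\psi_k,(\ND1-\ND2)\psi_l\rangle\big| .
\end{equation}
\end{theorem}

For instance, let a box be divided by a rectangular grid, with $\Sigma=\partial\Omega$. In the lexicographic order each cell has an exposed portion containing an edge, so \eqref{fin} holds for every $\mathcal K$. At the other extreme, the geometry may be arbitrary.

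\begin{corollary}\label{cor}
For every partition and every $\Sigma$, the estimate \eqref{fin} holds on each compact subset of the open and dense set of positive definite piecewise constant conductivities such that $\det(g_j-g_k)\ne0$ whenever $j\ne k$ and $\partial D_j\cap\partial D_k\ne\emptyset$.
\end{corollary}

\section{Construction of currents on a graph and their blow-up}\label{S3}

In this section a domain is a bounded Lipschitz domain, a Lipschitz epigraph, or $\R^n$. In each case the gradients of functions in $C_c^\infty(\R^n)$ are dense among the square integrable gradients. For $F\in L^2(\R^n;\R^n)$, let $\Pi_\sigma F$ be the square integrable gradient such that $\int(\sigma\Pi_\sigma F-F)\cdot\nabla\eta=0$ for all $\eta\in C_c^\infty(\R^n)$, the integral being taken over the domain. We extend $\Pi_\sigma F$ and $\sigma$ by zero. Note that $\|\Pi_\sigma F\|\le\lambda\|F\|$ and $\Pi_\sigma(\sigma\nabla u)=\nabla u$.

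\begin{lemma}\label{conv}
Let $\sigma_m$ and $\sigma$ satisfy \eqref{ell} in the domains $\Omega_m$ and $\Omega_\infty$. Assume that each compact subset of $\Omega_\infty$ lies in $\Omega_m$ for large $m$, and that $\sigma_m\to\sigma$ in $L^1_{loc}(\R^n)$. If $F_m\to F$ in $L^2(\R^n)$, then $\Pi_{\sigma_m}F_m\to\Pi_\sigma F$ in $L^2(\R^n)$.
\end{lemma}

\begin{proof}
Any weak limit point $V$ of $V_m=\Pi_{\sigma_m}F_m$ vanishes outside $\Omega_\infty$, is a gradient in $\Omega_\infty$, and satisfies the limit equation. Hence $V_m\rightharpoonup V=\Pi_\sigma F$. Moreover
\[
\int\sigma_mV_m\cdot V_m=\int F_m\cdot V_m\to\int F\cdot V=\int\sigma V\cdot V .
\]
It follows that $\int\sigma_m(V_m-V)\cdot(V_m-V)\to0$. Since also $\|V\|_{L^2(\R^n\setminus\Omega_m)}\to0$, the convergence is strong.
\end{proof}

A \emph{triple} $(A,B,H)$ consists of constant symmetric matrices such that $A$ and $B$ satisfy \eqref{ell} and
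\[
A-B=EH\qquad\text{for some }E\ge0 .
\]
The case $E=0$ corresponds to the linearized problem. For $u\in C_c^\infty(\R^n;\C)$ we set
\begin{equation}\label{J}
R_Au(x)=\int_{x_n}^\infty L_Au(x',t)\,dt,\qquad J_Au=A\nabla u+(R_Au)\,e_n .
\end{equation}
The field $J_Au$ is divergence free, and its restriction to a Lipschitz epigraph has bounded support. Its normal component on the graph will be our test current.

\begin{definition}
Fix a triple. A Lipschitz function $\phi$ on $\R^{n-1}$ satisfies $I(\kappa,K)$ if, with $G=\{x_n>\phi(x')\}$,
\begin{equation}\label{I}
\Big|\int_GH\nabla u\cdot\nabla v\Big|\le\kappa\,[u]_A[v]_B+K\big(\|R_Au\|\,[v]_B+[u]_A\|R_Bv\|\big)
\end{equation}
for all $u,v\in C_c^\infty(\R^n;\C)$. Here the norms are those of $L^2(G)$, and $[u]_A=\|\nabla u\|+\|R_Au\|$.
\end{definition}

Condition \eqref{I} is invariant under translations and dilations of $G$. It passes to the limit when the triple and $\kappa$ converge and $\phi$ converges locally uniformly. It is also preserved by the maps $Tx=(Ox',x_n-p\cdot x')$, with $O$ orthogonal and $|p|\le L$. Under such a map each matrix $A$ of the triple becomes $TAT^T$, and $\kappa,K,\lambda,|H|$ change by factors controlled by $L$.

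A \emph{blow-up} of a Lipschitz function $\varphi$ on $B'_\rho$ is a locally uniform limit of the functions $r_m^{-1}\big(\varphi(x_m'+r_m\,\cdot)-\varphi(x_m')\big)$, where $r_m\to0$ and $x_m'$ converges in $B'_\rho$.

\begin{lemma}\label{bdry}
In the setting of Theorem \ref{T1}, assume that $E=|A_1-A_2|>0$, and let $\varepsilon=\|\ND1-\ND2\|_*$. Then every blow-up of $\varphi$ satisfies $I(\lambda^2\varepsilon/E,\lambda^2)$ for the triple $(A,B,H)=(A_1,A_2,(A_1-A_2)/E)$.
\end{lemma}

\begin{proof}
Let $G$ be the epigraph of the blow-up, and let $J=J_Au$, $J'=J_Bv$. We rescale $\Omega$, $Q$ and $\sigma^{(i)}$ by the factor $1/r_m$ about $(x_m',\varphi(x_m'))$. For large $m$, the restrictions $J_m,J_m'$ of $J,J'$ to the rescaled $Q^+$ are divergence free and vanish near its top and its lateral side. Hence they define currents on the rescaled $\Sigma$. By \eqref{Al} and scale invariance,
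\[
\Big|\int(\sigma^{(1)}_m-\sigma^{(2)}_m)\,\Pi_{\sigma_m^{(1)}}J_m\cdot\Pi_{\sigma_m^{(2)}}J_m'\Big|\le\varepsilon\|J_m\|\,\|J_m'\| .
\]
Lemma \ref{conv} gives $|\int_GH\,\Pi_AJ\cdot\Pi_BJ'|\le(\varepsilon/E)\|J\|\,\|J'\|$. To obtain \eqref{I}, use $\|J\|\le\lambda[u]_A$, $\|\Pi_AJ-\nabla u\|\le\lambda\|R_Au\|$, and the same bounds for $J'$.
\end{proof}

\section{Stability of the tangential part of $g$}\label{S4}

Fix a triple and put $S=A+B$. For $a,k\in\C^n$ we define
\begin{align}
q_A(a,k)&=(Aa\cdot a)(Ak\cdot k)-(Aa\cdot k)^2,\nonumber\\
M(a,k)&=(Aa\cdot a)(Hk\cdot k)+(Ha\cdot a)(Bk\cdot k)-(Ha\cdot k)(Sa\cdot k).\label{M}
\end{align}
A direct computation gives
\[
q_A-q_B=EM,\qquad 2M=\frac{d}{dt}\Big|_{t=0}q_{S+tH}.
\]
In particular $M(a,k)$ is a quadratic expression in $a\wedge k$. The derivative of \eqref{metric} at $S$ in the direction $H$ is a positive multiple of the matrix $h$ defined by either of the equivalent relations
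\begin{equation}\label{h}
h=\frac{\tr(S^{-1}H)}{n-2}S^{-1}-S^{-1}HS^{-1},\qquad H=\tfrac12\tr(Sh)\,S-ShS .
\end{equation}
Thus $|h|$ and $|H|$ are comparable. If $\langle\cdot,\cdot\rangle_S$ is the bilinear form induced by $S$ on $3$-vectors, then
\begin{equation}\label{wedge}
2M(a,k)=\sum_{i,j}h_{ij}\,\langle a\wedge k\wedge e_i,\ a\wedge k\wedge e_j\rangle_S .
\end{equation}
Indeed, by a linear change of coordinates it suffices to consider $S=I$ and real orthonormal $a,k$. Then both sides equal $\tr h-ha\cdot a-hk\cdot k$.

For $\xi\in\R^{n-1}\setminus\{0\}$ we set
\[
\Lambda_A(\xi)=q_A(\xi,e_n)^{1/2},\qquad\zeta_A(\xi)=\xi+\frac{-A\xi\cdot e_n+i\Lambda_A(\xi)}{A_{nn}}\,e_n .
\]
The vector $\zeta=\zeta_A(\xi)$ satisfies $A\zeta\cdot\zeta=0$ and $A\zeta\cdot e_n=i\Lambda_A(\xi)$. Let $q$ be the matrix of the form $q_A(\cdot,e_n)$ on $\R^{n-1}$, and let $g'$ be the upper left $(n-1)\times(n-1)$ block of the metric of $A$. The block inversion formula gives
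\begin{equation}\label{schur}
g'=(\det q)^{\frac1{n-2}}q^{-1},\qquad q=(\det g')\,(g')^{-1} .
\end{equation}
Hence $\Lambda_A$ and the tangential part of $g$ determine each other.

\begin{lemma}[Stability of the tangential part]\label{flat}
Assume that $\phi(x')=p\cdot x'$, with $|p|\le L$, satisfies $I(\kappa,K)$. Then
\[
|M(a,e_n-p)|\le C\kappa|a|^2,\qquad|hX\cdot X|\le C\kappa|X|^2
\]
for all $a\in\R^n$ and all $X$ with $X_n=p\cdot X'$. The constant $C$ depends on $n,\lambda,L$ only.
\end{lemma}

\begin{proof}
We may assume that $p=0$. Let $|\xi|=1$, $\zeta=\zeta_A(\xi)$ and $\zeta'=\zeta_B(-\xi)$. Then $\zeta+\zeta'=k_ne_n$, where $|k_n|$ and $\operatorname{Im}k_n$ are comparable to $1$. We apply \eqref{I} to $u=e^{i\zeta\cdot x}\eta(x/R)$ and $v=e^{i\zeta'\cdot x}\eta(x/R)$, where $\eta$ is a real cut-off function. Since $\|R_Au\|+\|R_Bv\|=O(R^{(n-3)/2})$, dividing by $R^{n-1}$ and letting $R\to\infty$ gives $|H\zeta\cdot\zeta'|\le C\kappa$. By \eqref{M},
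\[
k_n^2\,M(\xi,e_n)=M(\zeta,\zeta')=-(H\zeta\cdot\zeta')(S\zeta\cdot\zeta'),
\]
and the first bound follows.

Now choose linear coordinates in which $S=I$, and let $h'$ be the restriction of $h$ to the hyperplane. The first bound and \eqref{wedge} give $|\tr h'-h'a\cdot a|\le C\kappa$ for unit tangent vectors $a$. Summing over an orthonormal basis, we get $(n-2)|\tr h'|\le C\kappa$. Hence $|h'|\le C\kappa$.
\end{proof}

We next describe what a single hyperplane fails to detect. For a vector field $Y$ we write
\[
\mathcal L_YA=DY\,A+A\,DY^T-(\dv Y)A ,
\]
which is the derivative of $\Phi_*A$ along $\Phi=\mathrm{id}+tY$ at $t=0$.

\begin{lemma}\label{gauge}
If $H\ne0$ and $M(\cdot,e_n)=0$, then there is $w\in\R^n\setminus\{0\}$ with the following property. If $E>0$, then $w_n>-1$ and $B=\Phi_*A$, where $\Phi(x)=x+x_nw$. If $E=0$, then $H=\mathcal L_XA$, where $X(x)=x_nw$.
\end{lemma}

\begin{proof}
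For any $w$ with $w_n>-1$ we have $(\Phi_*A)e_n=Ae_n+A_{nn}w$ and $q_{\Phi_*A}(\cdot,e_n)=q_A(\cdot,e_n)$. A positive definite matrix $B$ is determined by $Be_n$ and $q_B(\cdot,e_n)$. So for $E>0$ we can take $w=(B-A)e_n/A_{nn}$.

For $E=0$ take $w=He_n/A_{nn}$. Differentiating the two identities above, we see that $H'=H-\mathcal L_XA$ satisfies $H'e_n=0$ and $\frac{d}{dt}|_{t=0}\,q_{A+tH'}(\xi,e_n)=0$. The latter expression equals $A_{nn}H'\xi\cdot\xi$, so $H'=0$.
\end{proof}

\section{Stability of the full metric $g$}\label{S5}

\begin{proposition}\label{key}
Let $(A,B,H)$ be a triple with $|H|=1$, and let $\varphi$ be Lipschitz on $B'_\rho$ with $|\nabla\varphi|\le L$. Assume that every blow-up of $\varphi$ satisfies $I(\kappa,K)$. If $p_0,p_1$ are the gradients of $\varphi$ at two points of differentiability, then
\[
|p_1-p_0|^2\le C\kappa ,
\]
where $C$ depends on $n,\lambda,L,K$ only.
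\end{proposition}

\begin{proof}
\emph{Step 1: an intermediate blow-up.} Let $\theta=|p_1-p_0|>0$. The linear functions with slopes $p_0,p_1$ are blow-ups of $\varphi$. By the divergence theorem, the averages of $\nabla\varphi$ over balls of radius $r$ centred at the two points tend to $p_0$ and $p_1$ as $r\to0$. We move the centre along the segment joining the two points. For each small $r$ we find a ball on which $(\nabla\varphi-\frac{p_0+p_1}2)\cdot(p_1-p_0)$ has zero average. Along a sequence $r\to0$ we obtain a blow-up $\phi$ with the same property on $B_1'$.

After a change of variables $(Ox',x_n-p_0\cdot x')$, we may assume that $|H|$ is comparable to $1$, that $p_0=0$ and $p_1=\theta e_1$, and that
\begin{equation}\label{mean}
\phi=\theta\psi,\qquad\psi(0)=0,\qquad\frac1{|B_1'|}\int_{B_1'}\partial_1\psi=\frac12 .
\end{equation}

Suppose that the proposition is false. Then there is a sequence of such configurations, with fixed bounds $\lambda,L,K$, along which $\kappa/\theta^2\to0$. We omit the index, and we may assume that $A,B,H,E,\theta$ converge.

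\emph{Step 2: the slopes of $\psi$.} Lemma \ref{flat} with $p=0$ gives
\begin{equation}\label{hform}
hX\cdot X=X_n(\beta\cdot X'+\gamma X_n)+O(\kappa)|X|^2
\end{equation}
for some bounded $\beta\in\R^{n-1}$ and $\gamma\in\R$. The lemma also applies to $p=\theta e_1$ and, by a further blow-up, to the gradient $p$ of $\phi$ at any point of differentiability. For all these $p$ we get $|(p\cdot X')((\beta+\gamma p)\cdot X')|\le C\kappa|X'|^2$, and therefore
\begin{equation}\label{slopes}
|p|\,|\beta+\gamma p|\le C\kappa .
\end{equation}
The choice $p=\theta e_1$ gives
\begin{equation}\label{beta}
\beta/\theta+\gamma e_1\to0 .
\end{equation}
Since $|h|$ stays away from zero, so does $|\gamma|$, and we may assume that $\gamma$ converges. Now \eqref{slopes} gives
\[
|\nabla\psi|\,|\nabla\psi-e_1|\le o(1)\,(1+|\nabla\psi|)\qquad\text{a.e.}
\]
So the distance of $\nabla\psi$ from $\{0,e_1\}$ tends to zero uniformly. A subsequence of the functions $\psi$ converges locally uniformly to a function $\psi_\infty$ of $x_1$ alone, which has the mean slope \eqref{mean}. We reach a contradiction by showing that
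\begin{equation}\label{goal}
\psi_\infty'\equiv0\qquad\text{or}\qquad\psi_\infty'\equiv1 .
\end{equation}

\emph{Step 3: the case $\lim\theta>0$.} Here $A,B,H,E,\theta,\gamma$ denote the limits. The function $\theta\psi_\infty$ satisfies $I(0,K)$, and $hX\cdot X=\gamma X_n(X_n-\theta X_1)$. By Lemma \ref{flat}, $\psi_\infty'\in\{0,1\}$ a.e.

Let $\zeta=\zeta_A(e_1)$ and $\zeta'=\zeta_B(e_1)$. We claim that $H\zeta\cdot\zeta'\ne0$. Write $hX\cdot X=\gamma'(\ell_0\cdot X)(\ell_1\cdot X)$, where $\gamma'\neq0$ and $\ell_0,\ell_1$ are independent $S$-unit vectors in the span of $e_1,e_n$. By \eqref{h},
\[
H(\ell_0\pm\ell_1)\cdot(\ell_0\pm\ell_1)=\mp\gamma'(1\pm S\ell_0\cdot\ell_1).
\]
So $H$ is indefinite on that plane. Since $\zeta=e_1+\zeta_ne_n$ with $\zeta_n$ not real, it follows that $H\zeta\cdot\zeta\ne0$. This proves the claim when $\zeta'=\zeta$. When $\zeta'\ne\zeta$, it follows from
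\[
E\,H\zeta\cdot\zeta'=(A\zeta+B\zeta')\cdot(\zeta'-\zeta)=i\big(\Lambda_A(e_1)+\Lambda_B(e_1)\big)(\zeta_n'-\zeta_n)\ne0 .
\]

Let $\omega=\{(x_1,x_n):x_n>\theta\psi_\infty(x_1)\}$. We apply \eqref{I} to functions of $(x_1,x_n)$ multiplied by $\eta(x_2/R,\dots,x_{n-1}/R)$, and let $R\to\infty$. This shows that \eqref{I} holds on $\omega$ with $\kappa=0$. For points $y,y'$ of the plane outside $\overline\omega$, the functions $(\zeta\cdot(x-y))^{-2}$ and $(\zeta'\cdot(x-y'))^{-1}$ are annihilated in $\omega$ by $L_A$ and $L_B$, respectively. If we cut them off at distance $R$, the terms $R_Au$ and $R_Bv$ are $O(1/R)$ in $L^2(\omega)$. Using the claim, we obtain
\[
\int_\omega(\zeta\cdot(x-y))^{-3}(\zeta'\cdot(x-y'))^{-2}\,dx=0 .
\]
Take $y'=-Re_n$ and multiply by $R^2$. Since $|x-y'|\ge cR$ on $\omega$, we can let $R\to\infty$ by dominated convergence. We use $z=\zeta\cdot x$ as a complex coordinate in the plane, and denote the area element by $da$. The result is
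\begin{equation}\label{nqd}
\int_\omega(z-w)^{-3}\,da(z)=0\qquad\text{for all }w\notin\overline\omega .
\end{equation}

Fix $w_0\notin\overline\omega$ and consider
\[
\mathcal C(w)=\frac1\pi\int_\omega\Big(\frac1{w-z}+\frac1{z-w_0}+\frac{w-w_0}{(z-w_0)^2}\Big)da(z).
\]
The integrand is $O(|z|^{-3})$ at infinity. Thus $\mathcal C$ is continuous on $\C$, and $\bar\partial\mathcal C=1$ in $\omega$. Outside $\overline\omega$ it is holomorphic, with $\mathcal C(w_0)=\mathcal C'(w_0)=0$ and, by \eqref{nqd}, $\mathcal C''=0$. So $\mathcal C$ vanishes there. Therefore $\bar w-\mathcal C(w)$ is holomorphic in $\omega$, continuous in $\overline\omega$, and equal to $\bar w$ on $\partial\omega$. The coordinates $x_1,x_n$ are linear combinations of $w$ and $\bar w$. Hence their restrictions to $\partial\omega$ are the boundary values of holomorphic functions which are continuous in $\overline\omega$.

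By Carath\'eodory's theorem, a conformal map of the upper half-plane onto $\omega$ which fixes $\infty$ gives a parametrization $(x_1(s),x_n(s))$, $s\in\R$, of $\partial\omega$. By Schwarz reflection, $x_1(s)$ and $x_n(s)$ are real analytic. Away from the isolated zeros of $\dot x_1$, the slope $\dot x_n/\dot x_1$ is continuous and belongs to $\{0,\theta\}$. So $\dot x_n(\dot x_n-\theta\dot x_1)\equiv0$. One of these two analytic factors vanishes identically, which is \eqref{goal}.

\emph{Step 4: the case $\theta\to0$.} Put $t=x_n/\theta$. Fix $s\in\{1,2\}$ and $\alpha_0\in C_c^\infty(\R^{n-1})$, and let $\zeta=\zeta_A(se_2)$, $\zeta'=\zeta_B(-se_2)$. Then
\[
e^{i(\zeta+\zeta')\cdot x/\theta}=e^{-s\mu t},
\]
where $\mu$ does not depend on $s$ and $\operatorname{Re}\mu\ge c>0$. On a function $e^{i\zeta\cdot x/\theta}\alpha(x',t)$, the operator $\theta\nabla$ acts by applying $Z=i\zeta+\theta\nabla'+e_n\partial_t$ to $\alpha$. We have
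\[
AZ\cdot Z=L_0+\theta L_1+\theta^2L_2,\qquad L_0=A_{nn}\partial_t^2-2\Lambda_A(se_2)\partial_t .
\]
The operator $L_0$ annihilates $\alpha_0$ and is surjective on polynomials in $t$. So we can solve $L_0\alpha_1=-L_1\alpha_0$ and $L_0\alpha_2=-L_1\alpha_1-L_2\alpha_0$ by polynomials in $t$ whose coefficients are smooth and supported in $\operatorname{supp}\alpha_0$. Set
\[
u=e^{i\zeta\cdot x/\theta}\alpha,\qquad\alpha=\alpha_0+\theta\alpha_1+\theta^2\alpha_2 .
\]
Construct $v=e^{i\zeta'\cdot x/\theta}\alpha'$ in the same way for $B$, starting from an amplitude $\alpha_0'$ equal to $1$ near $\operatorname{supp}\alpha_0$.

In $G=\{t>\psi(x')\}$ the variable $t$ is bounded below on the supports of $u$ and $v$. There we have, for each $j\ge0$,
\[
|\nabla^ju|+|\nabla^jv|\le C\theta^{-j}e^{-ct},\qquad|\nabla^jL_Au|+|\nabla^jL_Bv|\le C\theta^{1-j}e^{-ct}.
\]
Cutting off $u$ and $v$ at $|x_n|\sim1$ causes exponentially small errors only. So we may apply \eqref{I} to $\partial_ju$ and $\partial_lv$. Since $[\partial_ju]_A\le C\theta^{-3/2}$ and $\|R_A\partial_ju\|\le C\theta^{3/2}$, and likewise for $v$, we get
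\begin{equation}\label{small}
\Big|\int_GH\nabla\partial_ju\cdot\nabla\partial_lv\Big|\le C(\kappa\theta^{-3}+1)=o(\theta^{-1}).
\end{equation}

We now compute $W(x)=M(\nabla_x,\nabla_y)\,u(x)v(y)|_{y=x}$ in two ways. By \eqref{M},
\[
W=L_Au\,L_Hv+L_Hu\,L_Bv-\sum_{j,l}S_{jl}\,H\nabla\partial_ju\cdot\nabla\partial_lv .
\]
The first two terms have bounded integrals over $G$. Hence $\int_GW\,dx=o(\theta^{-1})$, that is,
\begin{equation}\label{W}
\int_{t>\psi(x')}\theta^2W\,dx'dt\to0 .
\end{equation}
On the other hand $M(a,k)=M(a,a+k)$, and $\nabla_x+\nabla_y$ is the total derivative on the diagonal $y=x$. Write
\[
M(a,k'+\theta^{-1}k_te_n)=\sum_{j,l}\widetilde M_{jl}(a)\,\tilde k_j\tilde k_l,\qquad\tilde k=(k',k_t),
\]
where the $\widetilde M_{jl}$ are quadratic forms in $a$. With $\tilde\partial=(\nabla',\partial_t)$, we then have
\begin{equation}\label{W2}
\theta^2W=\sum_{j,l}\tilde\partial_j\tilde\partial_l\Big(e^{-s\mu t}\,\alpha'\,\widetilde M_{jl}(Z)\alpha\Big).
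\end{equation}

By \eqref{wedge} and \eqref{hform}, for $k=k'+\theta^{-1}k_te_n$ and up to a polynomial in $(a,\tilde k)$ with coefficients $O(\kappa/\theta^2)$,
\[
2M(a,k)=\big\langle a\wedge k'\wedge e_n,\ \gamma\,a\wedge k'\wedge e_n+k_t\,a\wedge e_n\wedge(\beta/\theta)+a\wedge k'\wedge\beta\big\rangle_S .
\]
By \eqref{beta}, this polynomial converges coefficientwise to
\[
\gamma\,\big\langle a\wedge k'\wedge e_n,\ a\wedge(k'+k_te_1)\wedge e_n\big\rangle_S .
\]
Moreover $\alpha$ converges to $\alpha_0$, which does not depend on $t$. So in the limit $Z$ is replaced by $i\zeta$ in \eqref{W2}, and the component of $\zeta$ along $e_n$ drops out of the wedge products. Let $\tau=s\lim\mu$. Dominated convergence in \eqref{W} gives
\[
\int_{t>\psi_\infty(x_1)}\big\langle e_2\wedge\nabla'\wedge e_n,\ e_2\wedge(\nabla'+e_1\partial_t)\wedge e_n\big\rangle_S\big(\alpha_0e^{-\tau t}\big)\,dx'dt=0 .
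\]
The terms containing $\partial_2,\dots,\partial_{n-1}$ integrate to zero. What remains is a positive multiple of the operator $\partial_1(\partial_1+\partial_t)$. Integrating in $t$, we find
\[
\int(\partial_1^2\alpha_0-\tau\partial_1\alpha_0)\,e^{-\tau\psi_\infty(x_1)}\,dx'=0\qquad\text{for all }\alpha_0 .
\]
Thus $f=e^{-\tau\psi_\infty}$ solves $f''+\tau f'=0$. Since $\operatorname{Re}\tau>0$, the function $\psi_\infty$ is smooth, and
\[
\psi_\infty''=\tau\,\psi_\infty'(\psi_\infty'-1).
\]
This holds for two different values of $\tau$. Hence $\psi_\infty'(\psi_\infty'-1)=0$, and \eqref{goal} follows by continuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
We may assume that $A_1\ne A_2$. Let $p_0,p_1$ be the slopes of $\varphi$ at $P_0,P_1$. By Lemma \ref{bdry} and Proposition \ref{key},
\[
2C_0\le|\nu(P_0)-\nu(P_1)|^2\le|p_0-p_1|^2\le\frac{C\varepsilon}{|A_1-A_2|}. \qedhere
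\]
\end{proof}

\section{Stability in the interior}\label{S6}

Let $\sigma^{(1)},\sigma^{(2)}$ be piecewise constant conductivities satisfying \eqref{ell}. Let $H$ be a piecewise constant symmetric matrix such that $\sigma^{(1)}-\sigma^{(2)}=EH$ for some number $E\ge0$. We set
\[
\B(f,f')=\int_\Omega H\nabla u_1^f\cdot\nabla u_2^{f'} .
\]
Both interior theorems will follow from the next statement.

\begin{proposition}\label{rigid}
Assume that each $\partial D_j$ has an exposed portion $\Gamma_j$ and that, for each $j$, either $\Gamma_j$ is not flat, or $D_j$ is visible for $\sigma^{(1)}$ and $\sigma^{(2)}$. If $\B(\psi,\psi')=0$ for all $\psi,\psi'\in{}_0H^{-1/2}(\Sigma)$, then $H=0$.
\end{proposition}

We call an open set $\U\subset\Omega$ \emph{null} if $H=0$ in $\U$ and $\B$ vanishes on $\F(\U)\times\F(\U)$. By hypothesis $\U_0$ is null. We fix $j$, assume that $\U=\U_{j-1}$ is null, and prove that $\U_j$ is null. We write $D,\Gamma,Q$ for $D_j,\Gamma_j,Q_j$, and $(A,B,H_D)$ for the values of $(\sigma^{(1)},\sigma^{(2)},H)$ on $D$.

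Since $\Gamma$ is exposed, a function of $H^1(\Omega)$ which vanishes on $\Sigma\cup\U$, once extended by zero, belongs to $H^1_{loc}(Q)$ and vanishes in $Q^-$. We shall use this repeatedly. Note also that the portion cut out by a smaller cylinder is again exposed.

\subsection{Non-flat portions}

\begin{lemma}\label{prop}
Let $V$ be a connected open set with $Q^+\subset V\subset D$. If $H=0$ in $V$, then $\U\cup V$ is null. This remains true for any bounded measurable symmetric $H$, not necessarily related to $\sigma^{(1)}-\sigma^{(2)}$, for which $\U$ is null.
\end{lemma}

\begin{proof}
For $f\in\F(\U)$, let $w$ be the $\sigma^{(2)}$-potential of the field $H\nabla u_1^f$. Then $\B(f,f')=\langle f',w\rangle$ for every source $f'$. By \eqref{HB} we may assume that $w=0$ on $\Sigma\cup\U$. Since $H=0$ in $Q\cap\Omega$, the zero extension of $w$ solves $L_Bw=0$ in $Q$. It vanishes in $Q^-$ and also solves $L_Bw=0$ in $V$. By analyticity $w=0$ in $V$. Thus $\B$ vanishes on $\F(\U)\times\F(\U\cup V)$. Now fix $f'\in\F(\U\cup V)$ and repeat the argument with the $\sigma^{(1)}$-potential of $H\nabla u_2^{f'}$.
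\end{proof}

\begin{lemma}\label{nonflat}
If $H_D\ne0$, then $\Gamma$ is flat and $M(\cdot,\nu)=0$, where $\nu$ is the normal to $\Gamma$ and $M$ is associated with $(A,B,H_D)$.
\end{lemma}

\begin{proof}
For $u,v\in C_c^\infty(Q)$, consider in $\Omega$ the fields
\[
F=\sigma^{(1)}\nabla u+\chi_{Q^+}(R_Au)e_n,\qquad F'=\sigma^{(2)}\nabla v+\chi_{Q^+}(R_Bv)e_n .
\]
In $Q^+$ they coincide with the divergence free fields \eqref{J}, so they define sources in $\F(\U)$. The gradients of their potentials are $\nabla u+r$ and $\nabla v+r'$, where
\[
\|r\|_{L^2(\Omega)}\le\lambda\|R_Au\|_{L^2(Q^+)},\qquad\|r'\|_{L^2(\Omega)}\le\lambda\|R_Bv\|_{L^2(Q^+)} .
\]
We have $\B(F,F')=0$, and $H=0$ in $Q^-\cap\Omega$. Hence \eqref{I} holds on $Q^+$ for such $u,v$, with $\kappa=0$ and $K=\lambda^2\|H\|_{L^\infty}$. So every blow-up of $\varphi$ satisfies $I(0,K)$. We divide by $|H_D|$ and apply Proposition \ref{key} and Lemma \ref{flat}.
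\end{proof}

\subsection{Visible cells}

For a point $P$ and a field $F\in C_c^\infty(\R^n;\R^n)$, we put
\[
F_r(x)=r^{-n/2}F\Big(\frac{x-P}r\Big),\qquad f_r=-\dv F_r .
\]
For a conductivity $\sigma$ and a vector $X_0$, we put
\[
\mathcal R_\sigma(P,X_0,F)=\lim_{r\to0}\,r\int f_r\,X_0\cdot\nabla u_\sigma^{f_r} .
\]

\begin{lemma}\label{refl}
(i) If $P$ is an interior point near which $\sigma$ is constant, then $\mathcal R_\sigma(P,X_0,F)=0$.

(ii) Let $D$ be visible for $\sigma$. For a.e.\ $P\in\partial D$ and every $X_0$ with $X_0\cdot\nu(P)\ne0$, there is $F$ supported in $\{x\cdot\nu(P)<0\}$ such that $\mathcal R_\sigma(P,X_0,F)\ne0$.
\end{lemma}

\begin{proof}
At a.e.\ $P\in\partial D$, each of the sets $\partial D_k$, $\partial\Omega$ which contains $P$ has a tangent plane there. Comparing densities, we see that $P$ lies on the boundary of exactly one other cell or else on $\partial\Omega$, and that the two tangent half-spaces are complementary. Let $\nu(P)=-e_n$. The rescaled conductivities converge to a medium equal to $A=\sigma|_D$ in $\{x_n>0\}$. In $\{x_n<0\}$ this medium is a constant $A'$ or an insulator. In case (i) the limit medium is constant in $\R^n$.

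By Lemma \ref{conv}, $\mathcal R_\sigma=\int fX_0\cdot\nabla u^f$, where $f=-\dv F$ and $u^f$ is the potential in the limit medium. If $\mathcal E(f)=\int fu^f$, this means that
\[
2\mathcal R_\sigma=\frac{d}{dt}\Big|_{t=0}\mathcal E\big(f(\cdot-tX_0)\big).
\]
The energy $\mathcal E_A$ of a constant medium is translation invariant, and (i) follows.

In case (ii), the Fourier transform in $x'$ and the transmission conditions give, for $f$ supported in $\{x_n>0\}$,
\[
\mathcal E(f)=\mathcal E_A(f)+\frac1{(2\pi)^{n-1}}\int\varrho(\xi)\frac{|\tilde f(\xi)|^2}{2\Lambda_A(\xi)}\,d\xi,\qquad\tilde f(\xi)=\int f(x)e^{i\zeta_A(\xi)\cdot x}dx .
\]
The reflection coefficient is $\varrho=(\Lambda_A-\Lambda_{A'})/(\Lambda_A+\Lambda_{A'})$, and $\varrho=1$ for an insulator. It is even and homogeneous of degree zero. By visibility and \eqref{schur}, $\varrho\not\equiv0$. The translation by $tX_0$ multiplies $|\tilde f|^2$ by $\exp(-2tX_{0,n}\Lambda_A/A_{nn})$. Hence $\mathcal R_\sigma$ is a nonzero multiple of $\int\varrho|\tilde f|^2d\xi$.

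Suppose that this integral vanishes for all $F$. Polarizing it on $f$ and its horizontal translates, we see that the even function $\varrho|\tilde f|^2$ has zero Fourier transform. Choose $f=\partial_nf_0$ with $\int f_0\ne0$. Then $\tilde f(\xi)\ne0$ for small $\xi\ne0$, so $\varrho\equiv0$. This is a contradiction.
\end{proof}

We shall also need a Rellich identity. Let $Y$ be a Lipschitz field on $\overline D$ vanishing on $\partial D$. If $u,v\in H^1(D)$ solve $-L_Au=f$ and $-L_Av=f'$, with $f,f'\in C_c^\infty(D)$, then
\begin{equation}\label{rel}
\int_D(\mathcal L_YA)\nabla u\cdot\nabla v=\int_D\big(f'\,Y\cdot\nabla u+f\,Y\cdot\nabla v\big).
\end{equation}
To see this, integrate the divergence of $(Y\cdot\nabla u)A\nabla v+(Y\cdot\nabla v)A\nabla u-(A\nabla u\cdot\nabla v)Y$ against cut-off functions. No boundary term arises, because $|Y|\le C\operatorname{dist}(\cdot,\partial D)$.

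\begin{lemma}\label{vis}
If $D$ is visible for $\sigma^{(1)}$ and $\sigma^{(2)}$, then $H_D=0$.
\end{lemma}

\begin{proof}
Suppose that $H_D\ne0$. By Lemma \ref{nonflat}, after rotating the coordinates and shrinking $Q$, we have $\varphi=0$ and $M(\cdot,e_n)=0$. Let $w\ne0$ be given by Lemma \ref{gauge}.

\emph{The case $E=0$.} Here $\sigma^{(1)}=\sigma^{(2)}=\sigma$ and $H_D=\mathcal L_XA$, where $X=x_nw$. Let $f\in C_c^\infty(D)$ have zero mean. Choose $\chi\in C_c^\infty(D\cup Q)$ equal to $1$ on a connected open set $V\subset D$ which contains $\operatorname{supp}f$ and the upper half of a smaller cylinder. The field $Y=\chi X$ vanishes on $\partial D$. Let $\widetilde H$ equal $H-\mathcal L_YA$ in $D$ and $H$ elsewhere.

The potentials of the sources in $\F(\U)$ are annihilated by $L_A$ in $D$. So, by \eqref{rel}, $\U$ is null for $\widetilde H$. Since $\widetilde H=0$ in $V$, Lemma \ref{prop} shows that $\U\cup V$ is null for $\widetilde H$. Using \eqref{rel} again, we get
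\[
\B(f,f)=2\int f\,X\cdot\nabla u^f_\sigma .
\]
Take $f=f_r$, with $P$ and $F$ as in Lemma \ref{refl}(ii). The left-hand side stays bounded as $r\to0$, so $\mathcal R_\sigma(P,X(P),F)=0$. It follows that $X\cdot\nu=0$ a.e.\ on $\partial D$. The divergence theorem for $X$ gives $w_n=0$. For the field $x_n(w\cdot x)X$ it then gives $|w|^2\int_Dx_n^2=0$, a contradiction.

\emph{The case $E>0$.} Here $B=\Phi_*A$, where $\Phi(x)=x+x_nw$. Let $Q_0\subset Q$ be a concentric cylinder with $\Phi(Q_0^+)\subset Q^+$. Let $V$ be the component of $D\cap\Phi^{-1}(D)$ which contains $Q_0^+$. Consider pairs of sources $(f_1,f_2)$ of two kinds:
\begin{enumerate}
\item[(a)] $f_1=f_2\in\F(\U)$;
\item[(b)] $f_1\in C_c^\infty(V)$ has zero mean, and $\langle f_2,\eta\rangle=\int f_1\,\eta\circ\Phi$.
\end{enumerate}
Write $u_i=u_i^{f_i}$. We claim that
\begin{equation}\label{claim}
u_1=u_2\ \text{ on }\Sigma\cup\U\quad\Longrightarrow\quad u_2\circ\Phi=u_1\ \text{ in }V .
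\end{equation}
Indeed, let $e=u_2\circ\Phi-u_1$. Then $L_Ae=0$ in $V$, and $e$ has zero trace on $Q_0\cap\{x_n=0\}$. For $\eta\in C_c^\infty(Q_0)$, let $\hat\eta$ equal $\eta\circ\Phi^{-1}$ for $x_n>0$ and $\eta$ for $x_n\le0$. In both cases (a) and (b) we have $\langle f_1,\eta\rangle=\langle f_2,\hat\eta\rangle$. We test the equations of $u_1$ and $u_2$ with $\eta$ and $\hat\eta$ and subtract. The integrals over $Q^-\cap\Omega$ cancel, and we are left with $\int_{Q_0^+}A\nabla e\cdot\nabla\eta=0$. Thus $e$, extended by zero to $Q_0^-$, solves $L_Ae=0$ in $Q_0$. By analyticity $e=0$ in $V$.

Since $\U$ is null, \eqref{Al} and \eqref{HB} show that pairs of kind (a) satisfy the hypothesis of \eqref{claim}, up to an additive constant. Hence, for a pair of kind (b) and any $f\in\F(\U)$,
\[
\langle f,u_1^{f_1}\rangle=\langle f_1,u_1^f\rangle=\langle f_1,u_2^f\circ\Phi\rangle=\langle f_2,u_2^f\rangle=\langle f,u_2^{f_2}\rangle .
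\]
By \eqref{HB}, pairs of kind (b) satisfy the hypothesis of \eqref{claim} as well. In other words, sources supported in $V$ generate the same potential in $V$ for the conductivity $\sigma^{(1)}$ in $\Omega$ and for the conductivity $\tilde\sigma=(\Phi^{-1})_*\sigma^{(2)}$ in $\Phi^{-1}(\Omega)$.

Suppose that $V\ne\Phi^{-1}(D)$. Then $\partial V$ contains a point of $\Phi^{-1}(D)$, and this point lies on $\partial D$. Near it $\tilde\sigma$ is constant and, since $D$ is Lipschitz, $V$ coincides with $D$. So $\mathcal R_{\sigma^{(1)}}=\mathcal R_{\tilde\sigma}=0$ at a.e.\ nearby point of $\partial D$, by Lemma \ref{refl}(i). This contradicts Lemma \ref{refl}(ii). Hence $V=\Phi^{-1}(D)$. Exchanging the roles of the two conductivities, we also get $V=D$.

Therefore $\Phi(D)=D$. Comparing volumes gives $w_n=0$, and then $\Phi^k(x)=x+kx_nw$. This is impossible, because $D$ is bounded.
\end{proof}

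\begin{proof}[Proof of Proposition \ref{rigid}]
By Lemma \ref{nonflat} or Lemma \ref{vis}, $H_D=0$. Lemma \ref{prop} with $V=D$ then shows that $\U_j$ is null. By induction, $H=0$ in every cell.
\end{proof}

\subsection{Proofs of the interior estimates}

\begin{proof}[Proof of Theorem \ref{T3}]
If the statement fails, then for every $m$ there are $\sigma_m^{(1)},\sigma_m^{(2)}\in\mathcal K$ for which the maximum in \eqref{fin} is smaller than $E_m/m$, where $E_m=\|\sigma_m^{(1)}-\sigma_m^{(2)}\|_{L^\infty}$. Along a subsequence,
\begin{equation}\label{limits}
\sigma_m^{(i)}\to\sigma^{(i)},\qquad E_m\to E\ge0,\qquad(\sigma_m^{(1)}-\sigma_m^{(2)})/E_m\to H .
\end{equation}
Here $\sigma^{(i)}\in\mathcal K$, $\|H\|_{L^\infty}=1$ and $\sigma^{(1)}-\sigma^{(2)}=EH$. Dividing \eqref{Al} by $E_m$ and passing to the limit, we get $\B(\psi_k,\psi_l)=0$ for all $k,l$. This contradicts Proposition \ref{rigid}.
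\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We argue in the same way, but now the geometry also varies with $m$. Suppose that the N-D maps differ by less than $E_m/m$ in norm, along a sequence of configurations with the same a-priori data. After rigid motions we may assume that $Q_1$ does not depend on $m$.

We use the compactness of open subsets of a ball satisfying a uniform cone condition \cite[Theorems 2.4.7 and 2.4.10]{HP}. A subsequence of such sets converges to an open set with Lipschitz boundary, in the following sense: the characteristic functions converge in $L^1$, the closures converge in the Hausdorff distance, and each compact subset of the limit is eventually contained in the sets. If the sets are connected, the limit has connected closure and, being Lipschitz, is connected.

We apply this to the domains and to their cells. We may also assume that the cylinders $Q_j$ converge and that the functions $\varphi_j$ converge uniformly. The limit is a partition of a Lipschitz domain $\Omega$ which satisfies (A2) and (A3) with $\Sigma=\Gamma_1$. In particular its portions $\Gamma_j$ are exposed and not flat. Finally we may assume that \eqref{limits} holds for the values on each cell.

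Consider the fields $J=\partial_n\eta\,e_l-\partial_l\eta\,e_n$, where $l<n$ and $\eta\in C_c^\infty(Q_1)$. They are divergence free, so they define currents on $\Sigma$ in every configuration of the sequence. By \eqref{Al} and Lemma \ref{conv}, $\B(J,J')=0$ in the limit for any two of them. For $w\in H^1(\Omega)$ we have
\[
\int_\Omega J\cdot\nabla w=\int_{B'_\rho}w(x',\varphi_1(x'))\,\partial_l\big[\eta(x',\varphi_1(x'))\big]\,dx' .
\]
So a function annihilated by all these currents is constant on $\Gamma_1$. Hence they span a dense subspace of ${}_0H^{-1/2}(\Gamma_1)$. Proposition \ref{rigid} gives $H=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
A quadratic form which vanishes on a hyperplane has rank at most $2<n$. So all cells are visible for the conductivities in question. It remains to number the cells so that each has an exposed portion.

Suppose that $D_1,\dots,D_{j-1}$ have been chosen. Let $O$ be the union of $\Omega$ and a ball centred on $\Sigma$, so small that $O\cap\partial\Omega\subset\Sigma$. Let $W_0$ be the closure of $\U_{j-1}\cup(\R^n\setminus\overline\Omega)$, and let $W_1$ be the union of the closures of the remaining cells. Since $O$ is connected, $W=W_0\cap W_1\cap O$ is not empty. Choose $P\in W$ lying in the closures of as few remaining cells as possible, and let $D$ be one of these cells. By minimality, $W\subset\partial D$ near $P$.

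Let $Q\subset O$ be a small cylinder defining a portion of $\partial D$ at $P$. The connected set $Q^-$ misses $W$, and it meets $W_0$ because $P\in W_0$. Hence $Q^-\subset W_0$, and we can take $D_j=D$.
\end{proof}

\section{Optimality}\label{S7}

The following examples are variants of Tartar's construction. For the flat case of the first one, compare the half-space example in \cite{AdHG}.

\begin{example}\label{ex1}
Let $\Gamma$ be a $C^2$ portion of $\partial\Omega$ with $|\nabla\varphi|\le\theta\le1$, and let $\overline\Sigma\subset\Gamma$. We construct conductivities satisfying \eqref{ell} with $\lambda=\lambda(n)$, equal to constants $A_1,A_2$ near $\Sigma$, such that
\begin{equation}\label{opt}
|A_1-A_2|\ge c(n)>0,\qquad\big\|\ND1-\ND2\big\|_*\le C(n)\,\theta^2 .
\end{equation}
For $\theta=0$ this shows that uniqueness fails on a flat portion. For $\varphi=\theta|x'|^2/2$ on $B_1'$, with $\Sigma$ the part of the graph over $B'_{1/2}$, we have $C_0\ge c\theta^2$. So the factor $C_0^{-1}$ in \eqref{main} cannot be replaced by $o(C_0^{-1})$.

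Put $a=1/10$, $p=\nabla\varphi(x')$ and $s=x_n-\varphi(x')$. Choose $\chi\in C_c^\infty(\R)$ with $|\chi'|\le1$ and $\chi(t)=t$ on $[0,1]$. Choose $\eta\in C_c^\infty(B'_\rho)$ with $0\le\eta\le1$, equal to $1$ on a neighbourhood $O'$ of the projection of $\overline\Sigma$. Set
\[
\Phi(x)=x+\delta\chi(s/\delta)\,\eta(x')\Big(ae_n+\frac a{1+a}\,p\Big)\quad\text{in }Q^+,
\]
and $\Phi(x)=x$ elsewhere. For small $\delta$ we have $|D\Phi-I|\le1/2$. So $\Phi$ is a bi-Lipschitz map of $\Omega$ onto itself which fixes $\partial\Omega$.

Let $\sigma^{(2)}$ be the constant conductivity with metric $|X'|^2+(1+a)^{-2}X_n^2$. Then $\tilde\sigma=(\Phi^{-1})_*\sigma^{(2)}$ has the same N-D map. In the layer $\{x'\in O',\ 0<s<\delta\}$ the metric of $\tilde\sigma$ is
\[
\Big|X'+\frac a{1+a}(X_n-p\cdot X')\,p\Big|^2+\Big(X_n-\frac a{1+a}\,p\cdot X'\Big)^2+O(\delta)|X|^2=\big(1+O(\theta^2+\delta)\big)|X|^2 .
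\]
The term $O(\delta)$ is absent if $\theta=0$, and is at most $\theta^2$ for small $\delta$ otherwise. Define $\sigma^{(1)}=I$ in the layer and $\sigma^{(1)}=\tilde\sigma$ elsewhere. Then $\|\sigma^{(1)}-\tilde\sigma\|_{L^\infty}\le C\theta^2$, and \eqref{opt} follows from \eqref{Al}.
\end{example}

\begin{example}\label{ex2}
Let the partition be a triangulation with a vertex inside $\Omega$, and let $\Sigma=\partial\Omega$. Let $\eta$ be the piecewise affine hat function of that vertex, and set $Y=\eta e_1$. The matrix $H=\mathcal L_YI$ is piecewise constant and not zero. By \eqref{rel} in $\Omega$, $\int_\Omega H\nabla u\cdot\nabla v=0$ for all harmonic $u,v\in H^1(\Omega)$. Hence \eqref{Al} gives
\[
\|\mathcal N^\Sigma_{I+tH}-\mathcal N^\Sigma_I\|_*=O(t^2).
\]
So Lipschitz stability fails near $\sigma=I$ on every such mesh. In particular, the alternative between non-flatness and visibility cannot be removed from Theorem \ref{T3}.
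\end{example}

\end{document}
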